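# A short proof of the reduction theorem for modulated quivers with potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nguefack's reduction theorem for potentials on tensor algebras of bimodules over a symmetric algebra, the ground ring being any commutative ring. The splitting automorphism is read off from a quadratic recursion, with no infinite composition of changes of arrows. A single identity on rotations replaces the cyclic Leibniz rule and the chain rule. A further substitution shows that reduction is well defined up to right-equivalence, and not only up to weak right-equivalence, without any symmetry assumption on the potential.

## 1. Introduction

Mutation of quivers with potentials rests on the splitting theorem of Derksen, Weyman and Zelevinsky [DWZ, Thm 4.6], which separates a potential into a trivial part and a reduced part. Nguefack's reduction theorem [N, Thm 4.6] carries this separation over to bimodules over a symmetric algebra $K$, which need be neither separable nor defined over a field. Our purpose is to prove that theorem, in its full generality, by a simpler argument.

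Versions for species appear in [LZ, Thm 7.11], [BL, Thm 6.3] and [GL, Thm 3.16], modelled on [DWZ]. More recently, in characteristic zero, Fei [F] has treated ramified species, and Hua and Zhou [HZ, §5] have proved the existence of a splitting for quivers with loops.

### The framework and the method

In [DWZ] and [N] one substitutes into the potential so as to push the unwanted terms to a higher degree, and repeats. One must then control the limits of the automorphisms, of the potentials and of the commutators. In [N] the Jacobian ideals are followed through this process by a differential calculus written in projective bases [N, §4.1]. We change both ingredients.

*Factoring instead of substituting.* Suppose for a moment that the quadratic part of the potential $\mathfrak m$ is $\sum u_kv_k$. We leave $\mathfrak m$ untouched and solve
$$\mathfrak m\sim\sum_k(u_k+\cdots)(v_k+\cdots)+S,$$
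where $S$ involves only the remaining arrows. In each degree the new unknowns occur linearly, and they are found by rotating words. The model is the classical factorization of $xy+(\text{higher terms})$ in two commuting variables [H, Example I.5.6.3].

*Rotating by blocks.* The skew permutation of [N] is characterized by one equation, which shows at once that it commutes with bimodule morphisms. The invariance of Jacobian ideals then follows by grouping rotations into blocks.

### Main results and organization of the paper

Section 2 constructs the rotation and Section 3 treats Jacobian ideals. The reduction theorem is Theorem 4.1. The definitions are those of [N], but no result of [N] or [DWZ] is used.

Section 5 is a supplement, not needed for Theorem 4.1. It shows that reduction is always well defined up to right-equivalence when the trivial part splits. In [N, Thm 5.4] this is obtained for symmetric potentials over a field, under an additional splitting hypothesis, by a second limiting process that relies on [DWZ, §13]. Our argument adapts the substitution used by Greuel and Pfister [GP] for commutative power series.

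### Conventions

Throughout, $k$ is a commutative ring and $(K,\mathfrak t)$ is a symmetric $k$-algebra. Thus $K$ is finitely generated projective over $k$, the linear form $\mathfrak t:K\to k$ satisfies $\mathfrak t(ab)=\mathfrak t(ba)$, and $a\mapsto\mathfrak t(a\,\cdot)$ is a bijection $K\to\operatorname{Hom}_k(K,k)$.

Bimodules are $K$-bimodules on which $k$ acts centrally, and $\otimes$ means $\otimes_K$. We write $Z(N)=\{w\in N: aw=wa\text{ for all }a\in K\}$. A bimodule is *finite* if it is finitely generated projective on each side. Finite bimodules are closed under finite direct sums, direct summands and tensor products. They are projective over $k$, so $k$-linear forms separate their elements.

## 2. Trace maps and rotation of central elements

Let $M$ be a finite bimodule. Put $M^*=\operatorname{Hom}_k(M,k)$, with $(a\lambda b)(x)=\lambda(bxa)$. For $\lambda\in M^*$ and $x\in M$, define $\langle\lambda,x\rangle,\langle x,\lambda\rangle\in K$ by
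$$\mathfrak t(\langle\lambda,x\rangle a)=\lambda(xa),\qquad \mathfrak t(a\langle x,\lambda\rangle)=\lambda(ax)\qquad(a\in K).$$
Then $\langle\lambda,-\rangle$ is the unique right $K$-linear map $M\to K$ whose composite with $\mathfrak t$ is $\lambda$, and $\langle-,\lambda\rangle$ is the unique left $K$-linear one. This identifies $M^*$ with both one-sided duals of $M$. Any symmetrizable dualizing pair $\{M,M^\star;\mathfrak b\}$ in the sense of [N] is identified with this one by $\xi\mapsto\mathfrak t\mathfrak b(\xi\otimes-)$.

For any bimodule $N$, the *left* and *right derivatives* are
$$\partial^L_\lambda:M\otimes N\to N,\quad x\otimes y\mapsto\langle\lambda,x\rangle y,\qquad\quad \partial^R_\lambda:N\otimes M\to N,\quad y\otimes x\mapsto y\langle x,\lambda\rangle.$$
Since $M$ is finite, $w\mapsto(\lambda\mapsto\partial^L_\lambda w)$ is a bijection from $M\otimes N$ onto the left $K$-linear maps $M^*\to N$. We have $\partial^L_{\lambda a}w=\partial^L_\lambda(aw)$ and $(\partial^L_\lambda w)a=\partial^L_\lambda(wa)$, so central elements correspond to bimodule morphisms. The same holds on the other side. Hence a tensor is determined by its left (or right) derivatives, and
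$$Z(M\otimes N)\cong\operatorname{Hom}_{K\text{-}K}(M^*,N)\cong Z(N\otimes M).\tag{2.1}$$

**Definition 2.1.** The *rotation* $\varepsilon_M:Z(M\otimes N)\to Z(N\otimes M)$ is the composite (2.1). It is characterized by
$$\partial^R_\lambda\,\varepsilon_Mw=\partial^L_\lambda w\qquad(\lambda\in M^*).\tag{2.2}$$

Choose finitely many $x_s\in M$ and $\lambda_s\in M^*$ with $x=\sum_s\langle x,\lambda_s\rangle x_s$ for all $x$. Every $w'\in N\otimes M$ equals $\sum_s\partial^R_{\lambda_s}w'\otimes x_s$, so
$$\varepsilon_Mw=\sum_s\partial^L_{\lambda_s}w\otimes x_s.\tag{2.3}$$
This is the left permutation of [N]. The following properties are familiar from pivotal categories [NS].

**Lemma 2.1.** *Let $M,M'$ be finite bimodules.*

(a) *For bimodule morphisms $f:M\to M'$ and $g:N\to N'$, we have $\varepsilon_{M'}(f\otimes g)=(g\otimes f)\varepsilon_M$ on $Z(M\otimes N)$.*

(b) *We have $\varepsilon_{M\otimes M'}=\varepsilon_{M'}\varepsilon_M$ on $Z(M\otimes M'\otimes N)$.*

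(c) *For $N=K$, the rotation $\varepsilon_M$ is the identity of $Z(M)$.*

*Proof.* (a) Evaluate either side at $w$ and apply $\partial^R_\mu$, with $\mu\in M'^*$. The result is $g(\partial^L_{\mu f}w)$ in both cases.

(b) For $\lambda\in M^*$ and $\mu\in M'^*$, define $\nu\in(M\otimes M')^*$ by
$$\nu(x\otimes x')=\mathfrak t(\langle\lambda,x\rangle\langle x',\mu\rangle)=\mu(\langle\lambda,x\rangle x')=\lambda(x\langle x',\mu\rangle).\tag{2.4}$$
The last two expressions give $\partial^L_\nu=\partial^L_\mu\partial^L_\lambda$ and $\partial^R_\nu=\partial^R_\lambda\partial^R_\mu$. Derivatives acting on opposite ends of $M'\otimes N\otimes M$ commute, so
$$\partial^R_\lambda\partial^R_\mu\,\varepsilon_{M'}\varepsilon_Mw=\partial^R_\lambda\partial^L_\mu\,\varepsilon_Mw=\partial^L_\mu\partial^L_\lambda w=\partial^L_\nu w=\partial^R_\lambda\partial^R_\mu\,\varepsilon_{M\otimes M'}w.$$
As $\lambda$ and $\mu$ are arbitrary, (b) follows.

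(c) For central $w$ we have $\lambda(wa)=\lambda(aw)$, whence $\langle\lambda,w\rangle=\langle w,\lambda\rangle$. ∎

## 3. Potentials and Jacobian ideals

### 3.1. Complete path algebras and potentials

A *modulated quiver* is a triple $\mathcal Q=(B,K,\mathfrak t)$ with $B$ a finite bimodule. Its *complete path algebra* is $A=A(B)=\prod_{n\ge0}B^n$, where $B^n=B^{\otimes n}$. The ideals $A_{\ge n}=B^nA$ define its topology.

A *morphism of path algebras* $\phi:A\to A'=A(B')$ is an algebra morphism that fixes $K$ and sends $B$ into $A'_{\geq 1}$. It is continuous, and it amounts to an arbitrary family of bimodule morphisms $\phi_l:B\to B'^{\,l}$, $l\ge1$. Its associated graded map consists of the tensor powers of the *linear part* $\phi_1$. Hence $\phi$ is an isomorphism exactly when $\phi_1$ is. It is *unitriangular* if $\phi_1=1_B$.

A *potential* is an element of $Z(A_{\ge2})$. It is *reduced* if it lies in $A_{\ge3}$. On $Z(B^n)$ put
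$$\varepsilon=\varepsilon_B,\qquad \varepsilon_c=1+\varepsilon+\dots+\varepsilon^{n-1},$$
and extend both operators to potentials degree by degree. By Lemma 2.1, on $Z(B^n)$ we have $\varepsilon^l=\varepsilon_{B^l}$ for $1\le l\le n$, and $\varepsilon^n=1$.

**Definition 3.1.** Let $W,W'$ be potentials on $\mathcal Q$.

(i) They are *cyclically equivalent*, written $W\sim W'$, if $W-W'$ lies in the image of $1-\varepsilon$. This is tested degree by degree, so that image is closed.

(ii) The *cyclic derivatives* of $W$ are $\partial_\lambda W=\partial^L_\lambda\varepsilon_cW$, for $\lambda\in B^*$. The closed ideal $J_W$ they generate is the *Jacobian ideal*, and $A/J_W$ is the *Jacobian algebra*.

(iii) For a direct summand $R$ of $B$, let $J_{W,R}$ be the closed ideal generated by the $\partial_\lambda W$ with $\lambda(R)=0$. Thus $J_{W,0}=J_W$.

Since $\varepsilon_c(1-\varepsilon)=0$, cyclically equivalent potentials have the same cyclic derivatives. By Lemma 2.1(a), rotations and derivatives of a potential in $A(R)$ may be computed either in $A(R)$ or in $A$.

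### 3.2. Behaviour under morphisms of path algebras

**Lemma 3.1.** *A morphism of path algebras $\phi:A\to A'$ preserves cyclic equivalence. For every potential $W$,*
$$\varepsilon_c\,\phi(W)=\sum_{l\ge1}\sum_{s=0}^{l-1}\varepsilon^s(\phi_l\otimes\phi)(\varepsilon_cW),\tag{3.1}$$
*where $(\phi_l\otimes\phi)(xy)=\phi_l(x)\phi(y)$ for $x\in B$ and $y\in A$.*

*Proof.* All sums are finite in each degree, so we may assume $W\in Z(B^n)$. Write $\phi_{l_1,\dots,l_n}=\phi_{l_1}\otimes\dots\otimes\phi_{l_n}$, so that $\phi(W)$ is the sum of all the $\phi_{l_1,\dots,l_n}(W)$. Lemma 2.1(a) gives
$$\varepsilon^{l_1}\phi_{l_1,\dots,l_n}(W)=\phi_{l_2,\dots,l_n,l_1}(\varepsilon W).\tag{3.2}$$
Summing over $(l_1,\dots,l_n)$ yields $\phi(W)\sim\phi(\varepsilon W)$, which is the first claim.

Each integer in $[0,l_1+\dots+l_n)$ is uniquely of the form $l_1+\dots+l_r+s$ with $0\le r<n$ and $0\le s<l_{r+1}$. Hence (3.2) gives
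$$\varepsilon_c\,\phi_{l_1,\dots,l_n}(W)=\sum_{r=0}^{n-1}\ \sum_{s=0}^{l_{r+1}-1}\varepsilon^s\phi_{l_{r+1},\dots,l_n,l_1,\dots,l_r}(\varepsilon^rW).$$
Summing over $(l_1,\dots,l_n)$ yields (3.1). ∎

**Proposition 3.2.** *Let $\phi:A\to A'$ be an isomorphism of path algebras which is the identity on a common direct summand $R$ of $B$ and $B'$. Then $\phi(J_{W,R})=J_{\phi(W),R}$ for every potential $W$. In particular, taking $R=0$, every isomorphism satisfies $\phi(J_W)=J_{\phi(W)}$.*

*Proof.* Let $I$ be the closed ideal $\phi(J_{W,R})$. Write $B=T\oplus R$ and $\varepsilon_cW=w+w'$, with $w\in Z(T\otimes A)$ and $w'\in Z(R\otimes A)$. As $\phi$ fixes $R$, the contribution of $w'$ to (3.1) is $(1\otimes\phi)(w')\in RA'$.

The left derivatives of $w$ are the generators of $J_{W,R}$. Expanding in a dual basis of the right module $T$ therefore gives $w\in TJ_{W,R}$, so $(\phi_l\otimes\phi)(w)\in B'^{\,l}I$. By (2.3), $\varepsilon$ sends central elements of $B'^{\,j}I$ into $B'^{\,j-1}I$ for $j\geq1$. Since $s<l$ in (3.1), every term contributed by $w$ lies in $B'I$.

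Applying $\partial^L_\lambda$ to (3.1), with $\lambda(R)=0$, we get $\partial_\lambda\phi(W)\in I$. Thus $J_{\phi(W),R}\subseteq\phi(J_{W,R})$. The same argument for $\phi^{-1}$ and $\phi(W)$ gives equality. ∎

## 4. Reduction of modulated quivers with potentials

### 4.1. The reduction theorem

Let $\mathfrak m$ be a potential on $\mathcal Q$, with homogeneous components $\mathfrak m_n$, and put $q=\mathfrak m_2$. By (2.2) and $\varepsilon^2q=q$, we have $\partial_\lambda q=\partial^L_\lambda q+\partial^R_\lambda q$. Letting $\lambda$ range over $B^*$, we obtain subbimodules of $B$:
$$U=\{\partial^R_\lambda q\},\qquad V=\{\partial^L_\lambda q\},\qquad T=B_{\rm triv}=\{\partial_\lambda q\}\subseteq U+V.$$

**Definition 4.1.** (i) The pair $(\mathcal Q,\mathfrak m)$ is a *modulated quiver with potential* if $U\cap V=0$ and $T$ is a direct summand of $B$ as a left and as a right module. Its *trivial part splits* if $B=T\oplus R$ for some subbimodule $R$. Then $\mathcal Q_{\rm triv}$ and $\mathcal Q_{\rm red}$ denote the modulated quivers with arrow bimodules $T$ and $R\cong B/T$.

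(ii) A *split reduction* is a surjective morphism of path algebras $\pi$ with source $A$, such that $\pi(\mathfrak m)$ is reduced and:

- $\operatorname{Ker}\pi$ is the closed ideal generated by the image of a bimodule morphism $f:T\to\{\partial_\lambda\mathfrak m:\lambda\in B^*\}$ with $f(x)-x\in A_{\ge2}$ for all $x$;
- the projection $B\to B/T$ has a bimodule section $\rho'$ with $\pi\rho'=\pi_1\rho'$.

(iii) An isomorphism of path algebras $\omega:A\to A'$ is a *weak right-equivalence* from $(\mathcal Q,\mathfrak m)$ to $(\mathcal Q',\mathfrak m')$ if $J_{\omega(\mathfrak m)}=J_{\mathfrak m'}$. It is a *right-equivalence* if $\omega(\mathfrak m)\sim\mathfrak m'$.

**Theorem 4.1** (reduction theorem, [N, Thm 4.6]). *Let $(\mathcal Q,\mathfrak m)$ be a modulated quiver with potential such that $B=T\oplus R$ as bimodules. Let $\rho:A\to A(R)$ be the projection killing $T$, and put $J^{\rm triv}_{\mathfrak m}=J_{\mathfrak m,R}$. There is a unitriangular automorphism $\phi$ of $A$, equal to the identity on $R$, such that the following hold with $\pi=\rho\phi$ and $\mathfrak m_{\rm red}=\pi(\mathfrak m)$.*

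(1) *The potential $\mathfrak m_{\rm red}$ is reduced and $\phi(\mathfrak m)\sim q+\mathfrak m_{\rm red}$. Thus $\phi$ is a right-equivalence from $(\mathcal Q,\mathfrak m)$ to $(\mathcal Q_{\rm triv},q)\oplus(\mathcal Q_{\rm red},\mathfrak m_{\rm red})$.*

(2) *The map $\pi$ is a split reduction with kernel $J^{\rm triv}_{\mathfrak m}$, and $\mathfrak m-\mathfrak m_{\rm red}$ is cyclically equivalent to a potential in $(J^{\rm triv}_{\mathfrak m})^2$. Moreover $J_{\mathfrak m}=\pi^{-1}(J_{\mathfrak m_{\rm red}})$, so $\pi$ induces an isomorphism of Jacobian algebras.*

(3) *If a modulated quiver with potential $(\mathcal Q',\mathfrak m')$ is weakly right-equivalent to $(\mathcal Q,\mathfrak m)$, then its trivial part splits. For any choice of complement $R'$, the pairs $(\mathcal Q_{\rm red},\mathfrak m_{\rm red})$ and $(\mathcal Q'_{\rm red},\mathfrak m'_{\rm red})$ are weakly right-equivalent.*

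By (2), $\pi$ is the retraction onto $A(R)$ with kernel $J_{\mathfrak m,R}$. So $\pi$ and $\mathfrak m_{\rm red}$ depend only on $\mathfrak m$ and $R$.

### 4.2. Division by the quadratic part

We keep the hypotheses of the theorem. The first lemma says that $q$ is the Casimir element of a duality between $U$ and $V$.

**Lemma 4.2.** *We have $T=U\oplus V$ and $q\in U\otimes V$. The maps $U^*\to V$, $\lambda\mapsto\partial^L_\lambda q$, and $V^*\to U$, $\lambda\mapsto\partial^R_\lambda q$, are bimodule isomorphisms.*

*Proof.* By (2.4), $\mu(\partial^L_\lambda q)=\lambda(\partial^R_\mu q)$ for all $\lambda,\mu\in B^*$. Therefore
$$\lambda(U)=0\iff\partial^L_\lambda q=0,\qquad\lambda(V)=0\iff\partial^R_\lambda q=0,\qquad\lambda(T)=0\iff\partial_\lambda q=0.$$
As $U\cap V=0$, the third condition implies the other two. The forms killing $T$ separate the elements of $B/T\cong R$, so $U+V\subseteq T$. Hence $B=U\oplus V\oplus R$.

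The first equivalence now shows that $q\in U\otimes B$, and that the surjection $B^*\to V$, $\lambda\mapsto\partial^L_\lambda q$, induces a bijection $U^*\to V$. In the same way, the second gives $q\in B\otimes V$ and the bijection $V^*\to U$. ∎

**Lemma 4.3.** *For $n\ge3$ and $W\in Z(B^n)$, there are bimodule morphisms $\alpha:U\to B^{n-1}$ and $\beta:V\to B^{n-1}$, and an element $S\in Z(R^n)$, such that*
$$W\sim(\alpha\otimes1)q+(1\otimes\beta)q+S.$$

*Proof.* The bimodule $B^n$ is the direct sum of the words of length $n$ in $U,V,R$, and the components of $W$ are central. By Lemma 2.1(a), $\varepsilon$ carries central elements of a word into the rotated word. Rotate each component whose word contains $U$ until it begins with $U$. Rotate each remaining component whose word contains $V$ until it ends with $V$. This gives $W\sim w+w'+S$ with $w\in Z(U\otimes B^{n-1})$, $w'\in Z(B^{n-1}\otimes V)$ and $S\in Z(R^n)$.

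By Lemma 4.2 and (2.1), the formulas
$$\beta(\partial^L_\lambda q)=\partial^L_\lambda w\quad(\lambda\in U^*),\qquad\alpha(\partial^R_\mu q)=\partial^R_\mu w'\quad(\mu\in V^*)$$
define bimodule morphisms. Comparing derivatives gives $w=(1\otimes\beta)q$ and $w'=(\alpha\otimes1)q$. ∎

### 4.3. Proof of Theorem 4.1

**Statement (1).** Let $\alpha_1:U\to B$ and $\beta_1:V\to B$ be the inclusions. For $n=3,4,\dots$ in turn, Lemma 4.3 provides $\alpha_{n-1}$, $\beta_{n-1}$ and $S_n\in Z(R^n)$ with
$$\mathfrak m_n-\sum_{i=2}^{n-2}(\alpha_i\otimes\beta_{n-i})q\ \sim\ (\alpha_{n-1}\otimes\beta_1)q+(\alpha_1\otimes\beta_{n-1})q+S_n.\tag{4.1}$$
Put $S=\sum_{n\ge3}S_n$. Let $\theta$ be the unitriangular automorphism equal to $\sum_i\alpha_i$ on $U$, to $\sum_j\beta_j$ on $V$, and to the identity on $R$. Then $\theta(q)=\sum_{i,j}(\alpha_i\otimes\beta_j)q$, so the relations (4.1) say exactly that
$$\mathfrak m\sim\theta(q)+S=\theta(q+S).\tag{4.2}$$
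Take $\phi=\theta^{-1}$. By Lemma 3.1, $\phi(\mathfrak m)\sim q+S$, and applying $\rho$ gives $\mathfrak m_{\rm red}\sim S$. Finally $\mathfrak m_{\rm red}$ is reduced, because $\pi_1$ kills $T$ and $q\in T\otimes T$.

**Statement (2).** If $\lambda(R)=0$, then $\partial_\lambda(q+S)=\partial_\lambda q$. By Lemma 4.2, $\lambda\mapsto\partial_\lambda q$ maps the bimodule of these forms isomorphically onto $T$. Thus $J_{q+S,R}$ is the closed ideal generated by $T$, which is $\operatorname{Ker}\rho$. Proposition 3.2 and (4.2) give
$$\operatorname{Ker}\pi=\theta(J_{q+S,R})=J_{\mathfrak m,R}=J^{\rm triv}_{\mathfrak m}.$$
So $\pi$ is a split reduction: define $f(\partial_\lambda q)=\partial_\lambda\mathfrak m$ for $\lambda(R)=0$, and let $\rho'$ be the inclusion of $R$. By (4.2) again,
$$\mathfrak m-\mathfrak m_{\rm red}\sim\theta(q)\in\theta(U)\theta(V)\subseteq(J^{\rm triv}_{\mathfrak m})^2.$$

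If instead $\lambda(T)=0$, then $\partial_\lambda(q+S)=\partial_\lambda S$. Hence $J_{q+S}=\operatorname{Ker}\rho\oplus J_S=\rho^{-1}(J_S)$, where $J_S=J_{\mathfrak m_{\rm red}}$ is formed in $A(R)$. Applying $\theta$ gives $J_{\mathfrak m}=\pi^{-1}(J_{\mathfrak m_{\rm red}})$.

**Statement (3).** Let $\omega:A\to A'$ be a weak right-equivalence. By Proposition 3.2, $\omega(J_{\mathfrak m})=J_{\mathfrak m'}$. The image of $J_{\mathfrak m}$ in $A_{\ge1}/A_{\ge2}=B$ is $T$, and likewise for $\mathfrak m'$. Hence $\omega_1(T)=T'$, and $B'=T'\oplus\omega_1(R)$.

Now let $R'$ be any complement of $T'$, with reduction $\pi'$. Let $\psi:A(R)\to A(R')$ be the restriction of $\pi'\omega$. Its linear part is the composite $R\cong B/T\cong B'/T'\cong R'$, so $\psi$ is an isomorphism. By (2), and since $\pi$ is the identity on $A(R)$,
$$\psi^{-1}(J_{\mathfrak m'_{\rm red}})=A(R)\cap\omega^{-1}(J_{\mathfrak m'})=A(R)\cap J_{\mathfrak m}=J_{\mathfrak m_{\rm red}}.$$
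Proposition 3.2 now gives $J_{\psi(\mathfrak m_{\rm red})}=J_{\mathfrak m'_{\rm red}}$. ∎

**Example 4.2.** Let $K=k$, let $B$ be free on $u,v,r$, and let $\mathfrak m=uv+ur^2+v^3$. The recursion (4.1) can be solved with all terms zero after $n=6$, giving
$$\mathfrak m\sim(u+v^2-vr^2+r^4)(v+r^2)-r^6.$$
The two factors are $\theta(u)$ and $\theta(v)$, and $\mathfrak m_{\rm red}=-r^6$.

## 5. Reduction up to right-equivalence

**Theorem 5.1.** *In Theorem 4.1(3), if $(\mathcal Q,\mathfrak m)$ and $(\mathcal Q',\mathfrak m')$ are right-equivalent, then so are $(\mathcal Q_{\rm red},\mathfrak m_{\rm red})$ and $(\mathcal Q'_{\rm red},\mathfrak m'_{\rm red})$.*

The idea is to make one substitution under which the two quadratic parts cancel. With $h=-1$, the substitution in Step 1 is the one used in [GP, Thm 2.1] for commutative power series in characteristic different from $2$. Step 2 makes the argument work over every ground ring.

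*Proof.* Write $S=\mathfrak m_{\rm red}$ and $S'=\mathfrak m'_{\rm red}$. By Theorem 4.1(1) and Lemma 3.1, there is an isomorphism $\omega:A(T\oplus R)\to A(T'\oplus R')$ with
$$\omega(q)+\omega(S)\sim q'+S'.\tag{5.1}$$
As in the proof of Theorem 4.1(3), $\omega_1(T)=T'$. We use the same letter for a morphism of arrow bimodules and for the induced morphism of path algebras. In degree two, (5.1) then reads $\omega_1(q)\sim q'$.

**Step 1.** Suppose that $T$ has a bimodule endomorphism $h$ such that $h(q)=q$ and $1-h$ is invertible. Define $\chi:A(T\oplus R')\to A(T'\oplus R')$ by
$$\chi(x)=\omega(x)-\omega_1h(x)\quad(x\in T),\qquad\chi(y)=y\quad(y\in R').$$
Its linear part is $\omega_1(1-h)\oplus1_{R'}$, so $\chi$ is an isomorphism. Let $p$ be $\chi^{-1}$ followed by the projection $A(T\oplus R')\to A(R')$.

Then $p$ fixes $R'$ and kills $\chi(T)$. Consequently $p_1$ kills $T'$, and the morphisms $p\omega$ and $p\omega_1h$ agree on $T$, hence on $A(T)$. Therefore
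$$p\omega(q)=p\omega_1h(q)=p\omega_1(q)\sim p(q').$$
Applying $p$ to (5.1) and subtracting gives $p\omega(S)\sim S'$. The restriction of $p\omega$ to $A(R)$ has linear part $R\cong B/T\cong B'/T'\cong R'$, so it is the required right-equivalence.

**Step 2.** In general, adjoin a new copy of $T$ to both arrow bimodules, add the corresponding copy of $q$ to both potentials, and extend $\omega$ by the identity. This preserves (5.1) and changes neither $S$ nor $S'$.

The trivial part of the source is now $(U_1\oplus V_1)\oplus(U_2\oplus V_2)$, with potential $q_{11}+q_{22}$, where $q_{ij}$ denotes the copy of $q$ in $U_i\otimes V_j$. For $u\in U$ and $v\in V$, with copies $u_i\in U_i$ and $v_i\in V_i$, set
$$h(u_1)=u_1+u_2,\qquad h(u_2)=u_1,\qquad h(v_1)=v_2,\qquad h(v_2)=v_1-v_2.$$
Then
$$h(q_{11}+q_{22})=(q_{12}+q_{22})+(q_{11}-q_{12})=q_{11}+q_{22}.$$
On $U_1\oplus U_2$ and on $V_1\oplus V_2$, the map $1-h$ is given by integer matrices of determinants $-1$ and $1$ respectively. It is therefore invertible, and Step 1 applies. ∎
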